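\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bP}{\mathbb P}
\newcommand{\bC}{\mathbb C}
\newcommand{\calM}{\mathcal M}
\newcommand{\calX}{\mathcal X}
\newcommand{\hook}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rad}{rad}

\title[Relative maps with prescribed tangency]{Existence of relative maps with prescribed tangency to a hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
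We determine exactly which orders of contact with a general hypersurface in $\bP^n$, $n\ge2$, are attained by a map from $\bP^1$ through a general point: in every degree, the only obstruction is the Riemann--Hurwitz inequality. We prove the same for $n+2$ hyperplanes when $n\ge3$, which solves a higher-dimensional form of the Hurwitz existence problem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a simple normal crossings divisor $\Delta=\Delta_1+\dots+\Delta_m$ in $\bP^n$ and a degree $d\ge1$. A \emph{tangency datum} is a tuple $\Gamma=(\lambda_1,\dots,\lambda_m)$, where $\lambda_i$ is a partition of $d\deg\Delta_i$. Let $\calM_\Gamma(\bP^n,\Delta)$ be the space of degree $d$ maps $\varphi\colon\bP^1\to\bP^n$ which avoid the singular locus of $\Delta$ and for which each $\varphi^*\Delta_i$ is a divisor with multiplicities exactly $\lambda_i$. This is the interior of a space of relative stable maps. Nothing in that space can be smoothed unless the interior is non-empty, so the first thing to decide is whether such maps exist.

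\begin{definition}
The datum $\Gamma$ is \textbf{covering} if a general point of $\bP^n$ lies in the image of a map in $\calM_\Gamma(\bP^n,\Delta)$.
\end{definition}

\begin{question}\label{q}
Which tangency data are covering?
\end{question}

Write $\ell(\lambda)$ for the number of parts of $\lambda$. There is one standard necessary condition (see Proposition~\ref{prop:necessary}), the logarithmic Riemann--Hurwitz inequality
\begin{equation}\label{RH}\tag{$*$}
\ell(\lambda_1)+\dots+\ell(\lambda_m)\ \ge\ (\deg\Delta-n-1)\,d+2 .
\end{equation}
It says that the expected dimension of the space of unparametrized maps is at least $n-1$.

For $n=1$, Question~\ref{q} is the genus $0$ case of the Hurwitz existence problem. It is open already for three points, and \eqref{RH} is not sufficient. The datum $(2,2),(2,2),(3,1)$ is the first of infinitely many exceptions; see Edmonds--Kulkarni--Stong~\cite{EKS}. Only recently did Song, Wen and Zhang~\cite{SWZ} prove that there are no exceptions in prime degree.

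For a hyperplane in $\bP^n$, all data are covering, and Gathmann~\cite[Proposition 1.14]{Gat} described the closure of $\calM_\Gamma$. Ascher and Bejleri~\cite{AB} studied the corresponding smoothing problem for a stacky curve with several relative points. Gathmann also defined relative spaces for smooth hypersurfaces of any degree, but there he obtained a virtual class, which does not tell whether the interior is non-empty. Lines of high contact have been studied in detail (see \emph{e.g.}~\cite{BCFS,CZ}), as have enumerative questions for plane curves~\cite{Cad,CC}. The closest general existence results come from recent work on Campana's conjectures by Chen--Lehmann--Tanimoto~\cite{CLT}, Lehmann--Tanimoto~\cite{LT} and Chen--Tseng~\cite{CT1,CT2}. Those conjectures ask for contact orders above given bounds, and do not prescribe the orders or the degree.

Our first result answers Question~\ref{q} for a general hypersurface. There are no exceptional data.

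\begin{theorem}\label{thm:main1}
Let $n\ge2$ and $d,e\ge1$, and let $D\subset\bP^n$ be a general hypersurface of degree $e$. A partition $\lambda$ of $de$ is covering for $(\bP^n,D)$ if and only if
\[
\ell(\lambda)\ge(e-n-1)d+2.
\]
\end{theorem}

In dimension at least three we can also prescribe the tangency to the coordinate hyperplanes $H_0,\dots,H_n$.

\begin{theorem}\label{thm:main2}
Let $n\ge3$ and $d,e\ge1$, let $D\subset\bP^n$ be a general hypersurface of degree $e$, and let $\Delta=D+H_0+\dots+H_n$. A tangency datum of degree $d$ is covering for $(\bP^n,\Delta)$ if and only if it satisfies \eqref{RH}. In particular, this holds for any $n+2$ hyperplanes in general position.
\end{theorem}

The last case is the direct analogue of three points on a line. It rests on the following statement about polynomials, which is false for $m=3$.

\begin{theorem}\label{thm:main3}
Let $m\ge5$, and let $\lambda_1,\dots,\lambda_m$ be partitions of $d$ with at least $d+2$ parts in total. Then there are pairwise coprime polynomials $f_1,\dots,f_m$ of degree $d$ such that $f_i$ has root multiplicities $\lambda_i$ and $f_1+\dots+f_m=0$.
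\end{theorem}

The main tool is a smoothing result, Theorem~\ref{thm:smoothing}, which replaces one term of a relation $\sum f_i=0$ by two large terms that nearly cancel. The roots of the new terms form small clusters, each modelled on a pair of polynomials whose difference has the least possible degree. Such pairs were constructed by Boccara~\cite{Boc} and Zannier~\cite{Zan}. Each application raises the dimension of the target by one, and there is enough freedom to start from an instance of the Hurwitz problem that can be solved.

\begin{remark}
As in the Hurwitz problem, the statements concern maps, and we do not assert that these are birational onto their images. For $n=2$ we obtain only part of Theorem~\ref{thm:main2} (see Proposition~\ref{prop:four}). We do not know whether four lines in the plane admit exceptional data.
\end{remark}

\subsection{Applications to root stacks}
A map from $\bP^1$ whose image is not contained in $\Delta$ lifts to the root stack of order $r_i$ along $\Delta_i$ exactly when its contact orders with $\Delta_i$ are divisible by $r_i$. Theorem~\ref{thm:main2} therefore determines the degrees of the covering families of rational curves on these stacks.

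\begin{corollary}\label{cor:root}
Let $n\ge3$, and let $\calX$ be the root stack of $\bP^n$ of orders $r_1,\dots,r_{n+2}$ along $n+2$ hyperplanes in general position. There is a map $\bP^1\to\calX$ of coarse degree $d\ge1$ through a general point if and only if every $r_i$ divides $d$ and $d\,(\sum 1/r_i-1)\ge2$.
\end{corollary}

Example~\ref{ex:campana} treats the plane with four lines of orders $(2,3,7,41)$, a test case going back to Campana.

Throughout, the ground field is $\bC$.

\section{Genus 0 relative maps and free relations}\label{sec:free}

We first recall why \eqref{RH} is necessary. The argument is standard; compare~\cite[Section 5]{KM}.

\begin{proposition}\label{prop:necessary}
A covering datum satisfies \eqref{RH}.
\end{proposition}

\begin{proof}
After labelling the contact points and cutting down the parameter space, we obtain a dominant family $\Phi\colon\bP^1\times B\to\bP^n$ with $B$ smooth of dimension $n-1$. The reduced preimage $\Sigma$ of $\Delta$ consists of $\sum\ell(\lambda_i)$ disjoint sections. Pulling back logarithmic $n$-forms gives a non-zero map $\Phi^*\omega_{\bP^n}(\Delta)\to\omega_{\bP^1\times B}(\Sigma)$. Now compare degrees on a general fiber.
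\end{proof}

Let $P_d$ be the space of polynomials in $x$ of degree at most $d$. The \emph{type} of a polynomial $f$ of degree $d$ is the partition of $d$ formed by its root multiplicities. If $f$ has $\ell$ distinct roots, put
\[
T(f)=\operatorname{span}\Big\{\frac{f}{x-a}: f(a)=0\Big\}=\frac{f}{\rad f}\,P_{\ell-1}\subset P_{d-1}.
\]
This is the space of first order variations of $f$ that preserve its type and its leading coefficient. Exponents in a partition denote repeated parts, and unions of partitions are unions of multisets.

\begin{definition}
A \textbf{free relation} is a tuple of polynomials $f_1,\dots,f_m$ of degree $d$ such that
\[
f_1+\dots+f_m=0\qquad\text{and}\qquad T(f_1)+\dots+T(f_m)=P_{d-1}.
\]
A tuple $(\lambda_1,\dots,\lambda_m)$ of partitions of $d$ is \textbf{solvable} if there is a free relation with $f_i$ of type $\lambda_i$.
\end{definition}

We will produce new free relations from old ones by the following criterion.

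\begin{lemma}\label{lem:ift}
Let $\Phi(\tau,w)\in P_{d-1}$ be holomorphic near $(0,w_0)\in\bC\times\bC^N$, with $\Phi(0,w_0)=0$ and $\partial_w\Phi(0,w_0)$ surjective. Suppose that for $\tau\ne0$ we have $\Phi=\sum f_i(\tau,w)$, where $f_i$ has type $\lambda_i$, its roots are holomorphic in $w$, and its leading coefficient is independent of $w$. Then $(\lambda_1,\dots,\lambda_m)$ is solvable.
\end{lemma}

\begin{proof}
For small $\tau\ne0$, the implicit function theorem gives a zero of $\Phi(\tau,\cdot)$ at which $\partial_w\Phi$ is still surjective. The image of this derivative lies in $\sum T(f_i)$.
\end{proof}

\begin{lemma}\label{lem:refine}
A solvable tuple remains solvable if one part is split into two, or if another partition of $d$ is appended.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:ift}, taking for $w$ the roots of the terms of a free relation. To split a part, replace a factor $(x-a)^{r+r'}$ by $(x-a)^r(x-a-\tau)^{r'}$. To append a partition, add $\tau$ times a fixed monic polynomial of that type, and rescale $f_1$ so that its leading coefficient drops by $\tau$.
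\end{proof}

\begin{lemma}\label{lem:coprime}
A solvable tuple with $m\ge3$ has a free relation with pairwise coprime terms.
\end{lemma}

\begin{proof}
Near a free relation, the relations of the same type form a manifold of free relations. Its tangent vectors are the tuples $\xi_i\in\bC f_i+T(f_i)$ with sum zero. Suppose that $I=\{i:f_i(a)=0\}$ has at least two elements. Put $\eta_i=c_if_i/(x-a)$ for $i\in I$ and $\eta_i=c_if_i$ for $i\notin I$.

We can choose the constants so that $\sum\eta_i(a)=0$ and the $c_i$ with $i\in I$ are not all equal. Indeed, if some $j\notin I$ we solve for $c_j$, and otherwise the solutions form a space of dimension at least $m-1\ge2$. By freeness, $\sum\eta_i=(x-a)\sum\zeta_i$ with $\zeta_i\in T(f_i)$. Along the tangent vector $\xi_i=\eta_i-(x-a)\zeta_i$, the root $a$ of $f_i$ has velocity $-c_i$ for $i\in I$. Hence a nearby relation has fewer coincidences among its roots, and we repeat.
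\end{proof}

Our constructions start in dimension one.

\begin{lemma}\label{lem:belyi}
Suppose that a rational function of degree $d$ has fibers of types $\lambda_1,\lambda_2,\lambda_3$ over three distinct points, with $d+2$ parts in total. Then $(\lambda_1,\lambda_2,\lambda_3)$ is solvable.
\end{lemma}

\begin{proof}
Choose the coordinate $x$ so that $\infty$ lies in none of these fibers. We obtain pairwise coprime $f_i$ of type $\lambda_i$ with sum zero. Let $\xi_i\in T(f_i)$ have sum zero. The polynomial $\xi_1f_2-\xi_2f_1=\xi_3f_1-\xi_1f_3$ has degree at most $2d-1$. It is divisible by $\prod f_i/\rad f_i$, which has degree $2d-2$. It also determines the $\xi_i$, because $f_1,f_2$ are coprime and $\deg\xi_i<d$. So the sum map $\bigoplus T(f_i)\to P_{d-1}$ has kernel of dimension at most $2$. Its source has dimension $d+2$, so it is surjective.
\end{proof}

For $0\le\rho<s$, let $\hook s\rho$ denote the \emph{hook} partition $(\rho+1,1^{s-\rho-1})$ of $s$. Apart from Riemann's existence theorem, the following is the only existence result that we quote.

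\begin{theorem}[Song--Xu {\cite[Theorem 1.1]{SX}}]\label{thm:SX}
Let $\alpha,\beta$ be partitions of $s$ with $\ell$ parts in total, and let $\delta$ be the greatest common divisor of all these parts. Let $\rho_1,\dots,\rho_j$ be integers with $0\le\rho_i<s/\delta$ and $\sum\rho_i=\ell-2$. Then for any distinct $y_1,\dots,y_j\in\bC^*$ there is a rational function of degree $s$ whose fibers over $0$, $\infty$ and $y_i$ have types $\alpha$, $\beta$ and $\hook s{\rho_i}$.
\end{theorem}

The reference assumes $\ell>2$ and $\rho_i>0$. A zero $\rho_i$ imposes no condition, and for $\ell=2$ one takes $x^s$. The branch points can be placed arbitrarily by Riemann's existence theorem. The case $j=1$ is due to Boccara~\cite{Boc} and Zannier~\cite{Zan}; the numerator and denominator then form a Davenport--Zannier pair, see~\cite{PZ}.

\section{Smoothing with Davenport--Zannier pairs}\label{sec:smoothing}

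\begin{definition}
A \textbf{block} of size $s$ is a pair $(\alpha,\beta)$ of partitions of $s\ge1$. Let $\ell$ be its total number of parts and $\delta$ their greatest common divisor. The block is \textbf{good} if $\ell\le s/\delta+1$, and \textbf{admissible} if moreover $\ell\le s$. The \textbf{remainder} of an admissible block is the hook $\hook s{s-\ell}$.
\end{definition}

The remainder has $\ell$ parts, and at least one of them equals $1$.

\begin{example}
For $s\ge2$, the block $((s),(s))$ has remainder $(s-1,1)$. This reflects the limit
\[
(c+\varepsilon^{-1})(x-t+\varepsilon u)^s-\varepsilon^{-1}(x-t)^s\ \longrightarrow\ (x-t)^{s-1}\big(c(x-t)+su\big)\qquad(\varepsilon\to0).
\]
Every polynomial of type $(s-1,1)$ occurs on the right, and no parameter is lost in the limit. The next theorem shows that all admissible blocks behave in this way.
\end{example}

\begin{theorem}\label{thm:smoothing}
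Suppose that $(\lambda_1,\lambda_2)$ is a union of admissible blocks, and let $\nu$ be the union of their remainders. If $(\nu,\lambda_3,\dots,\lambda_m)$ is solvable, then so is $(\lambda_1,\lambda_2,\lambda_3,\dots,\lambda_m)$.
\end{theorem}

\begin{proof}
Let the block with index $b$ have size $s_b$ and $\ell_b$ parts. Take a free relation $f+f_3+\dots+f_m=0$ with $f$ of type $\nu$. Choose distinct roots $t_b$ of $f$ of multiplicities $s_b-\ell_b+1$, and put $G=\prod_b(x-t_b)^{s_b}$. Expanding $f/G$ in partial fractions gives
\begin{equation}\label{eq:pf}
f=G\cdot\Big(c+\sum_b\sum_{k=1}^{\ell_b-1}\frac{u_{b,k}}{(x-t_b)^k}\Big),\qquad u_{b,\ell_b-1}\ne0 .
\end{equation}
We keep $c$ fixed and let $t=(t_b)$ and $u=(u_{b,k})$ vary near their initial values.

We claim that the derivatives of \eqref{eq:pf} in $(t,u)$ span $T(f)$. The derivatives in $u$ are $G/(x-t_b)^k$ for $1\le k<\ell_b$. Modulo these, the derivative in $t_b$ is $(\ell_b-1-s_b)\,u_{b,\ell_b-1}\,G/(x-t_b)^{\ell_b}$, and its coefficient is non-zero since $\ell_b\le s_b$. The span is therefore $\prod_b(x-t_b)^{s_b-\ell_b}P_{\ell(\nu)-1}=T(f)$.

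Next we construct a cluster of roots for each block $(\alpha,\beta)$, dropping the index $b$. Let $v_1,\dots,v_\ell$ be the parts of $\alpha$ together with the negatives of the parts of $\beta$. For $a\in\bC^\ell$ put $p_k(a)=\sum_iv_ia_i^k$. Since $\sum v_i=0$, for large $y$ we have
\[
\log\prod_i(y-a_i)^{v_i}=-\sum_{k\ge1}\frac{p_k(a)}{k\,y^k}.
\]
The block is good, so Theorem~\ref{thm:SX} gives a rational function with zeros $\alpha$ and poles $\beta$ which takes the value $1$ with multiplicity $\ell-1$ at some point. Move that point to $\infty$. We obtain $a^0\in\bC^\ell$ with distinct entries such that
\[
p_1(a^0)=\dots=p_{\ell-2}(a^0)=0,\qquad p_{\ell-1}(a^0)\ne0.
\]
After a translation and a dilation, $a^0_1=0$ and $p_{\ell-1}(a^0)$ is the initial value of $-(\ell-1)u_{\ell-1}$.

Keep $a_1=0$. The Jacobian of $(p_1,\dots,p_{\ell-1})$ with respect to $(a_2,\dots,a_\ell)$ is a non-zero multiple of a Vandermonde determinant. Hence the equations
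\[
p_k(a)=-k\,\eta^{\ell-1-k}u_k\qquad(1\le k\le\ell-1)
\]
have a holomorphic solution $a(\eta,u)$, equal to $a^0$ when $\eta=0$ and $u$ has its initial value. For this solution,
\begin{equation}\label{eq:log}
\log\prod_i(y-\eta a_i)^{v_i}=\eta^{\ell-1}\Big(\sum_{k=1}^{\ell-1}\frac{u_k}{y^k}+O(\eta)\Big).
\end{equation}

Now let $M$ be a positive common multiple of the numbers $\ell_b-1$. Put $\varepsilon=\tau^M$ and $\eta_b=\tau^{M/(\ell_b-1)}$, and define
\[
A=\prod_{v_{b,i}>0}(x-t_b-\eta_ba_{b,i})^{v_{b,i}},\qquad
B=\prod_{v_{b,i}<0}(x-t_b-\eta_ba_{b,i})^{-v_{b,i}}.
\]
For small $\tau\ne0$, the polynomials $f_1=(c+\varepsilon^{-1})A$ and $f_2=-\varepsilon^{-1}B$ have types $\lambda_1$ and $\lambda_2$, and
\[
f_1+f_2=cA+B\cdot\frac{A/B-1}{\varepsilon}.
\]
At $\tau=0$ we have $A=B=G$. By \eqref{eq:log}, for each large $x$ the right side extends holomorphically to $\tau=0$, with value \eqref{eq:pf}. Interpolating at $d+1$ such points, we see that the coefficients of $f_1+f_2$ extend holomorphically as well. The coefficient of $x^d$ is always $c$.

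Finally, let $\Phi=f_1+f_2+f_3+\dots+f_m$, and let $w$ consist of $t$, $u$ and the roots of $f_3,\dots,f_m$. At the initial point $\Phi$ vanishes, and $\partial_w\Phi$ has image $T(f)+T(f_3)+\dots+T(f_m)=P_{d-1}$. So Lemma~\ref{lem:ift} applies.
\end{proof}

\begin{lemma}\label{lem:blocks}
A block of size $s$ with at most $s$ parts is a union of admissible blocks.
\end{lemma}

\begin{proof}
If its parts have no common divisor, it is admissible. Otherwise write it as a union of blocks that cannot be decomposed further. Consider one of them, of size $s'$, with $\ell'$ parts whose greatest common divisor is $\delta'\ge2$. The $\ell'-2$ proper partial sums of its two partitions are distinct multiples of $\delta'$ strictly between $0$ and $s'$. Thus $\ell'\le s'/\delta'+1\le s'$.
\end{proof}

Applying Theorem~\ref{thm:smoothing} twice removes all divisibility conditions.

\begin{corollary}\label{cor:triple}
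Suppose that $(\lambda_1,\lambda_2,\lambda_3)$ is a union of triples $(\alpha_b,\beta_b,\gamma_b)$ of partitions of integers $s_b\ge1$, where the triple with index $b$ has $N_b\le s_b$ parts in total. Let $\nu$ be the union of the hooks $\hook{s_b}{s_b-N_b}$. If $(\nu,\lambda_4,\dots,\lambda_m)$ is solvable, then so is $(\lambda_1,\dots,\lambda_m)$.
\end{corollary}

\begin{proof}
Decompose $(\alpha_b,\beta_b)$ by Lemma~\ref{lem:blocks}, and let $\nu_b$ be the union of the remainders. The block $(\nu_b,\gamma_b)$ has $N_b$ parts, one of which is $1$. So it is admissible, with remainder $\hook{s_b}{s_b-N_b}$. Theorem~\ref{thm:smoothing} shows first that $(\bigcup\nu_b,\lambda_3,\dots,\lambda_m)$ is solvable, and then that $(\lambda_1,\dots,\lambda_m)$ is.
\end{proof}

\section{Relations with many terms}\label{sec:many}

In this section $\lambda_1,\dots,\lambda_m$ are partitions of $d$, and $\ell_i=\ell(\lambda_i)$.

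\begin{proposition}\label{prop:four}
Suppose that $\sum\ell_i=d+2$ and that the block $(\lambda_{m-1},\lambda_m)$ is good. Then $(\lambda_1,\dots,\lambda_m)$ is solvable if $m=5$, and also if $m=4$ and $(\lambda_1,\lambda_2)$ is good.
\end{proposition}

\begin{proof}
Put $\rho=\ell_{m-1}+\ell_m-2=d-(\ell_1+\dots+\ell_{m-2})$. The tuple $(\hook d\rho,\lambda_{m-1},\lambda_m)$ is solvable by Theorem~\ref{thm:SX} and Lemma~\ref{lem:belyi}. Apply Corollary~\ref{cor:triple} if $m=5$, and Theorem~\ref{thm:smoothing} if $m=4$.
\end{proof}

When no two of five partitions form a good block, we use two hooks in place of one.

\begin{proposition}\label{prop:five}
If $m=5$ and $\sum\ell_i=d+2$, then $(\lambda_1,\dots,\lambda_5)$ is solvable.
\end{proposition}

\begin{proof}
Order the partitions so that $\ell_1\ge\dots\ge\ell_5$. Let $g_i$ be the greatest common divisor of the parts of $\lambda_i$, and put $d_i=d/g_i\ge\ell_i$. By Proposition~\ref{prop:four} we may assume that no block $(\lambda_i,\lambda_j)$ with $i<j$ is good. Then
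\[
2d/g_i\ge\ell_i+\ell_j\ge d/\gcd(g_i,g_j)+2,
\]
which forces $\gcd(g_i,g_j)=g_i$. Therefore
\begin{equation}\label{eq:bad}
g_1\mid g_2\mid\dots\mid g_5,\qquad \ell_i+\ell_j\ge d_i+2\quad(i<j).
\end{equation}
In particular $g_1\ge2$ and $\ell_5\ge2$. Put $q_i=g_4/g_i$ for $i\le4$, so that $d_i=q_id_4$.

\smallskip
\emph{Step 1: subpartitions.} For $i=2,3,4$ we have $2\ell_i-d_i\ge q_i+1$. If $q_i=1$, this follows from \eqref{eq:bad} and $\ell_i\ge\ell_5$. If $q_i\ge2$, then \eqref{eq:bad} and $\ell_5\le d_4$ give $2\ell_i-d_i\ge(q_i-2)d_4+4\ge q_i+2$.

A partition of $N$ with $\ell$ parts has at least $2\ell-N$ parts equal to $1$. If its largest part is $X\ge2$, it has at least $2\ell-N+X-2$ of them. So when $2\ell>N$ it has at least $X-1$ ones, and hence has subpartitions of every size from $0$ to $N$. Apply the first statement to $\lambda_i/g_i$, and the last to what remains after removing $q_i$ ones. We find that $\lambda_i$ contains $M_i=(g_i^{\,q_i})$, of size $g_4$, and that $\lambda_i\setminus M_i$ has subpartitions of all sizes $0,g_4,2g_4,\dots,d-g_4$.

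\smallskip
\emph{Step 2: a balanced splitting.} A \emph{selection} is a triple of subpartitions of $\lambda_2,\lambda_3,\lambda_4$ of a common size $s$ divisible by $g_4$. Let $\rho$ be $s$ minus its total number of parts. The empty selection has $\rho=0$, and the full one has $\rho=\ell_1+\ell_5-2\ge d_1$. We pass from the first to the second as follows. Given a selection of size $s<d$, replace its members one at a time by subpartitions of $\lambda_i\setminus M_i$ of size $s$. Then add $M_2,M_3,M_4$ simultaneously, and repeat.

Each move increases $\rho$ by at most $d_1-\ell_5+1$. Indeed, a subpartition of $\lambda_i$ of size $s$ has between $s/g_i-(d_i-\ell_i)$ and $s/g_i$ parts. So a replacement changes $\rho$ by at most $d_i-\ell_i\le d_1-\ell_5$. An addition changes $\rho$ by $g_4-q_2-q_3-q_4$. Dividing the inequality $d<d_1+\dots+d_5$ by $d_4$ shows that this integer is less than $q_1+1$. Finally, $q_1-1\le(q_1-1)d_4\le d_1-\ell_5$.

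It follows that the first selection with $\rho\ge\ell_5-1$ has $1\le\rho\le d_1-1$. The complementary selection has $\rho'=\ell_1+\ell_5-2-\rho$, and $1\le\rho'\le\ell_1-1\le d_1-1$.

\smallskip
\emph{Step 3: the initial relation.} By Theorem~\ref{thm:SX} there is a rational function $h$ of degree $d_1$ with zeros $\lambda_1/g_1$, poles $\lambda_5/g_1$, and fibers $\hook{d_1}\rho$ and $\hook{d_1}{\rho'}$ over two distinct $g_1$-th roots of unity. As in~\cite[Theorem 1.2]{SX}, we pass to $h^{g_1}$. Its fibers over $0,\infty,1$ have types $\lambda_1$, $\lambda_5$ and $\nu=(\rho+1,\rho'+1,1,\dots,1)$. By Lemma~\ref{lem:belyi}, the tuple $(\nu,\lambda_1,\lambda_5)$ is solvable. We conclude by applying Corollary~\ref{cor:triple} to the splitting of $(\lambda_2,\lambda_3,\lambda_4)$ found in Step 2.
\end{proof}

\begin{theorem}\label{thm:solvable}
If $m\ge5$ and $\sum\ell_i\ge d+2$, then $(\lambda_1,\dots,\lambda_m)$ is solvable.
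\end{theorem}

\begin{proof}
Any $d+2$ distinct powers $(x-t)^d$ satisfy a linear relation with non-zero coefficients. It is free, because the corresponding powers $(x-t)^{d-1}$ span $P_{d-1}$. With Lemma~\ref{lem:refine}, this settles the case $m\ge d+2$. Otherwise we can merge parts until $\sum\ell_i=d+2$, and by the same lemma it is enough to treat this case.

We use induction on $m$, starting from Proposition~\ref{prop:five}. If $m\ge6$, then $\ell_1+\ell_2\le d$. Lemma~\ref{lem:blocks} and Theorem~\ref{thm:smoothing} let us replace $\lambda_1,\lambda_2$ by a single partition with $\ell_1+\ell_2$ parts.
\end{proof}

\section{Relative maps to the plane}\label{sec:plane}

Theorem~\ref{thm:solvable} will be applied to the Fermat hypersurface. For plane curves there are too few terms, and we use in addition the curve $z_0^e+z_1^{e-1}z_2=0$. The aim of this section is the following result.

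\begin{theorem}\label{thm:plane}
Let $\lambda$ be a partition of $de$ with $\ell(\lambda)\ge(e-3)d+2$. Then at least one of the tuples
\[
\mathbf F=\big((e^d),(e^d),(e^d),\lambda\big),\qquad
\mathbf B=\big((e^d),((e-1)^d,1^d),\lambda\big)\quad(e\ge2)
\]
is solvable.
\end{theorem}

Any triple containing the partition $(1^{de})$ is solvable. Indeed, a general linear combination of two coprime polynomials of degree $de$ is a squarefree $f$ of that degree, and then $T(f)=P_{de-1}$. With Lemma~\ref{lem:refine}, this settles $e\le2$. From now on $e\ge3$, and by the same lemma we may assume that $\ell(\lambda)=(e-3)d+2$. We call the numbers $a-1$, for $a$ a part of $\lambda$, the \emph{weights} of $\lambda$. Their sum is $3d-2$.

\subsection{Dessins}
An \emph{$e$-dessin} of size $d$ is a connected bipartite graph embedded in the sphere, with $d$ black vertices of degree $e$, $d$ white vertices of degree $e-1$, and $d$ white vertices of degree $1$, called \emph{leaves}. It has $(e-3)d+2$ faces. The \emph{weight} of a face is its number of black corners minus one, so attaching a leaf inside a face raises its weight by one. By the correspondence between dessins and Belyi functions~\cite[Chapter 2]{LZ} and Lemma~\ref{lem:belyi}, the tuple $\mathbf B$ is solvable if some $e$-dessin has the weights of $\lambda$.

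The \emph{seed} consists of a black and a white vertex joined by $e-1$ edges, with a leaf attached in one of the $e-1$ faces. We enlarge dessins by two operations.

\begin{itemize}
\item[(E)] Take an edge $bw$, with $b$ black and with faces $F,F'$ on its two sides. Replace it by an edge $bw'$, then $e-2$ parallel edges $w'b'$, then an edge $b'w$. This adds $1$ to the weights of $F$ and $F'$, or $2$ if $F=F'$. The faces around $b'$ form a \emph{row} $F,N_1,\dots,N_{e-3},F'$, in which consecutive faces share an edge and the $N_i$ are new faces of weight $0$. Now attach a leaf to $b'$ in any face of the row.
\item[(L)] Apply (E) to the edge of a leaf lying in a face $F$, and then move that leaf to any face around $b'$. In total, $F$ loses a leaf but gains $1$ in weight, and then two leaves are attached in any of the faces $F,N_1,\dots,N_{e-3}$.
\end{itemize}
Faces that share an edge still do so after (E).

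\begin{lemma}
If $e=3$, then $\mathbf B$ is solvable.
\end{lemma}

\begin{proof}
There are two weights $X\ge Y$, with $X+Y=3d-2$. The seed has weights $(1,0)$, and (E) can add any of $(2,1)$, $(1,2)$ and $(3,0)$. Write $Y=a+2b$ with $a\in\{0,1\}$. Then $X-1-2a-b$ is divisible by $3$. It is at least $b-a-1\ge-2$, so it is non-negative.
\end{proof}

\begin{lemma}\label{lem:word}
If $e\ge6$, or if $e=5$ and at least two weights are zero, then $\mathbf B$ is solvable.
\end{lemma}

\begin{proof}
The seed settles $d=1$, so let $d\ge2$. Choose a letter for each positive weight. We will arrange the letters in a word of length $3d-2$, each occurring as often as its weight, and cut the word into $d-1$ triples and a final letter. We require the following.
\begin{enumerate}
\item At each cut at most one letter occurs on both sides. This \emph{carried} letter, if there is one, occurs in the triple just before the cut.
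\item Each triple after the first contains at most $e-3$ first occurrences of letters.
\end{enumerate}
For $e\ge6$ it is enough to write equal letters consecutively.

For $e=5$, first form a word $W$ in this way from the letters of weight at least $2$. Call an occurrence a \emph{repeat} if it is not a first occurrence. There are at most $2d$ positive weights, so $W$ has at least $d-2$ repeats. Of two consecutive letters of $W$ at least one is a repeat, and the last letter is a repeat.

We cut $W$ into consecutive pieces $W_1,\dots,W_d$ of length at most $3$, with $|W_d|\le1$, so that each of $W_2,\dots,W_{d-1}$ contains a repeat. If $|W|\ge3(d-2)$, give these middle pieces length $3$. Otherwise let $W_1$ and $W_d$ be empty, and cut $W$ from the left into pieces of length $3$, the last possibly shorter. Then divide pieces that contain two repeats until there are $d-2$ pieces. In both cases, pad the pieces with the letters of weight $1$. The resulting word satisfies (1) and (2).

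We now build the dessin, naming faces by letters as we go. At stage $i$ there are $i$ black vertices, and the last one is waiting for its leaf. At stage $1$ its row consists of the $e-1\ge4$ faces of the seed. At later stages the carried letter, if any, names an end $F$ of the row $F,N_1,\dots,N_{e-3},F'$. We assign the new letters of the $i$-th triple to unnamed faces of the row, which is possible by (2), and proceed as follows.
\begin{itemize}
\item If the triple is $XXX$, attach the leaf in $X$ and apply (E) to its edge.
\item If it consists of $X,X,Y$, make $X$ and $Y$ adjacent in the row. Attach the leaf in $X$, and apply (E) to an edge between $X$ and $Y$.
\item If it has three distinct letters, call them $X,Y,Z$ so that $Z$ is not carried over the next cut. Make $X$ and $Y$ adjacent in the row. Attach the leaf in $Z$, and apply (E) to an edge between $X$ and $Y$.
\end{itemize}
At most one letter of the triple is old, so the adjacent faces can be taken to be $F,N_1$ or $N_1,N_2$. The leaf belonging to (E) is held over to the next stage. Each face gains as much weight as its letter has occurrences in the triple, and by (1) the next carried letter is an end of the new row. The final letter tells us where to attach the last leaf. Unnamed faces have weight $0$.
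\end{proof}

\subsection{Quartics and quintics}

\begin{lemma}
If $e=4$, then $\mathbf B$ is solvable.
\end{lemma}

\begin{proof}
Here (L) creates one face $N$, and changes the weights of $(F,N)$ by $(3,0)$, $(2,1)$ or $(1,2)$. In the first two cases $F$ still has a leaf, and in the last two $N$ has one. Call a face of weight $1$ containing a leaf a \emph{bud}.

\smallskip
\emph{Claim. Any $q\ge1$ buds can be replaced by $k$ faces with any prescribed positive weights of sum $3k-2q$, without changing the weights of the other faces.}

Using (L), a bud can be turned into a face of odd weight $2c+1$ together with $c$ new buds. It can also be turned into two faces of even weights $2a,2b\ge2$ together with $a+b-2$ new buds. The sum of the prescribed weights has the parity of $k$, so an even number of them are even. Group these in pairs, and let each odd weight be a group by itself. If there are $k'$ groups, the hypothesis on the sum says that they create $k'-q$ new buds in total. Treat first the groups that create buds. Then a bud is available at every step and none is left at the end. This proves the claim.

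\smallskip
Each of the $k$ faces has a leaf at some moment, when we may insert the move $(3,0)$. So if a list of $k$ weights with sum $3k-2q$ contains a zero and a weight at least $4$, we may delete the zero and lower that weight by $3$.

Now $\lambda$ has $d+2$ weights. If at least two are zero, use the two empty faces of the seed for them, and take $q=1$. A list of $k$ weights with sum $3k-2$ that contains a zero also contains a weight at least $4$. So all the other zeros can be deleted, and the claim applies.

Suppose that at most one weight is zero. The sum of $3-w$ over all weights $w$ is $8$, so some $j\in\{1,2\}$ occurs twice. Apply (E) $j$ times between the two empty faces of the seed, always attaching the leaf in the new face. This gives two faces of weight $j$ and $q=j+1$ buds. The remaining $d$ weights have sum $3d-2q$. We are done unless there is a zero and all weights are at most $3$. In that case the weights different from $3$ are
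\[
(0,1,1,2),\qquad(0,1,2,2,2)\qquad\text{or}\qquad(0,2,2,2,2,2).
\]
Let $A$ be the bud of the seed and $B,C$ its other faces. Applying (E) between $B$ and $C$, with the leaf in $C$, gives weights $0,1,2$ and one bud. The claim then settles the first two lists. For the third, precede this by (E) between $A$ and $B$, with the leaf in the new face. This gives weights $0,2,2,2$ and one bud, and the claim applies again.
\end{proof}

The next lemma completes the proof of Theorem~\ref{thm:plane}.

\begin{lemma}
If $e=5$ and at most one weight is zero, then $\mathbf F$ or $\mathbf B$ is solvable.
\end{lemma}

\begin{proof}
Here $\lambda$ has $2d+2$ parts, at most one of which is $1$. Hence $d\ge3$, and $d=3$ forces $\lambda=(2^7,1)$. In that case take a quadrilateral $b_1w_1b_2w_2$. Join an inner black vertex $b_3$ to $w_1$ and $w_2$, and an outer white vertex $w_3$ to $b_1$ and $b_2$, all by double edges. Attach a leaf to each $b_i$ inside a bigon. This $5$-dessin has the required weights, so $\mathbf B$ is solvable.

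Let $d\ge4$. Split $\lambda$ into minimal non-empty subpartitions $\beta_b$ of size divisible by $5$. If $\beta_b$ has size $5y_b$ and $c_b$ parts, then $c_b\le5$ by the pigeonhole principle. Put $\rho_b=4y_b-c_b$. This is non-negative since $\beta_b\ne(1^5)$, and $\sum\rho_b=2d-2$. The block $((5^{y_b}),\beta_b)$ is admissible, because either its parts have no common divisor or $c_b=1$. Its remainder is $\hook{5y_b}{\rho_b}$.

We claim that $\rho_b\le d-1$. The complement of $\beta_b$ has $c\ge2d-3$ parts and size $5y\ge2c-1$. So
\[
2d-2-\rho_b=4y-c\ge\frac{3c-4}5\ge\frac{6d-13}5>d-2.
\]

List the positive $\rho_b$, and divide the list into three segments: the longest initial segment with sum at most $d-1$, the next term, and the rest. Their sums $R_1,R_2,R_3$ are all at most $d-1$. Theorem~\ref{thm:SX} with $\alpha=\beta=(1^d)$ gives cycles $\sigma_i\in\mathfrak S_d$ of lengths $R_i+1$ which generate a transitive group and satisfy $\sigma_1\sigma_2\sigma_3=1$.

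Each of $\sigma_1,\sigma_3$ is a product of two permutations whose non-trivial cycles, taken together, have the lengths $\rho_b+1$ of its segment. To see this, take cycles of these lengths on consecutive intervals, each meeting the next in one point. The product of the odd-numbered cycles times the product of the even-numbered ones is a single cycle on the union, and we conjugate it to $\sigma_i$.

We now have five permutations with product $1$, generating a transitive group, with total ramification $2d-2$. They define a rational function $h$ of degree $d$ branched only over the fifth roots of unity. The fibers of $h^5$ over $0,\infty,1$ have types $(5^d)$, $(5^d)$ and the union of the remainders above. Lemma~\ref{lem:belyi} and Theorem~\ref{thm:smoothing} show that $\mathbf F$ is solvable.
\end{proof}

\section{Proofs of the main theorems}

It remains to pass from a special hypersurface to a general one.

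\begin{proposition}\label{prop:general}
Let $G_0$ be a form of degree $e$ which is a sum of $k\ge2$ monomials in $z_0,\dots,z_n$, with each variable occurring in exactly one of them. Let $\mu_0,\dots,\mu_n$ be partitions of $d$ and $\lambda$ a partition of $de$. To the $i$-th monomial $\prod z_j^{a_j}$ attach the partition $\nu_i=\bigcup a_j\mu_j$ of $de$, where $a_j\mu_j$ denotes $\mu_j$ with each part multiplied by $a_j$. If $(\nu_1,\dots,\nu_k,\lambda)$ is solvable, then $(\lambda,\mu_0,\dots,\mu_n)$ is covering for $D+H_0+\dots+H_n$, where $D$ is a general hypersurface of degree $e$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:coprime} there is a free relation with pairwise coprime terms. Factoring its first $k$ terms, we write it as $G_0(\varphi_0,\dots,\varphi_n)-F=0$. Here $\varphi_j$ has type $\mu_j$, $F$ has type $\lambda$, and these $n+2$ polynomials are pairwise coprime. Let $u_0\in\bC^{n+1}$ be the vector of leading coefficients of the $\varphi_j$.

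Let $(G,u)$ be near $(G_0,u_0)$, where $G$ is any form of degree $e$. Give the $\varphi_j$ the leading coefficients $u$, and give $F$ the leading coefficient $G(u)$. Regard $G(\varphi)-F\in P_{de-1}$ as a function of the roots of the $\varphi_j$ and of $F$. At the initial point its derivative is surjective, since the relation is free. So for all nearby $(G,u)$ it has a zero at which the roots are still distinct. This zero is a map $\varphi$ with the required tangency to $\{G=0\}$ and to the $H_j$, and $\varphi(\infty)=[u]$.

The pairs $(G,u)$ for which such a map exists form a constructible set. We have shown that it has non-empty interior, so it contains a dense Zariski open set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
Combine Theorem~\ref{thm:solvable} with Lemma~\ref{lem:coprime}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Necessity is Proposition~\ref{prop:necessary}. For a datum $(\lambda,\mu_0,\dots,\mu_n)$, condition \eqref{RH} reads $\ell(\lambda)+\sum\ell(\mu_j)\ge de+2$. Since $n+2\ge5$, the tuple $(e\mu_0,\dots,e\mu_n,\lambda)$ is then solvable by Theorem~\ref{thm:solvable}. Apply Proposition~\ref{prop:general} to $G_0=z_0^e+\dots+z_n^e$. The last assertion is the case $e=1$, since all arrangements of $n+2$ hyperplanes in general position are projectively equivalent.
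\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Necessity is again Proposition~\ref{prop:necessary}. For sufficiency take $\mu_j=(1^d)$ for all $j$. If $n\ge3$, we are in a special case of Theorem~\ref{thm:main2}. If $n=2$, use Theorem~\ref{thm:plane} and Proposition~\ref{prop:general}, with $G_0=z_0^e+z_1^e+z_2^e$ when $\mathbf F$ is solvable and $G_0=z_0^e+z_1^{e-1}z_2$ when $\mathbf B$ is.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:root}]
If such maps exist, then some datum in which all parts of $\lambda_i$ are divisible by $r_i$ is covering; a common zero of several of the linear forms would only lower the number of contact points in the proof of Proposition~\ref{prop:necessary}. In either case $r_i\mid d$ and $\sum d/r_i\ge d+2$. Conversely, apply Theorem~\ref{thm:main2} to the partitions $(r_i^{\,d/r_i})$.
\end{proof}

\begin{example}\label{ex:campana}
Let $\calX$ be the root stack of $\bP^2$ of orders $2,3,7,41$ along four general lines. Here $\sum1/r_i=1+1/1722$. As above, a non-constant map $\bP^1\to\calX$ through a general point has degree at least $3444$. For $d=3444$, the four partitions $(r_i^{\,d/r_i})$ have $d+2$ parts in total, and any two of them form a good block. Propositions~\ref{prop:four} and~\ref{prop:general} show that this least possible degree is attained.
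\end{example}

\end{document}
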